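\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Sharp bounds on the number of eigenvalues]{Sharp bounds on the number of eigenvalues of Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of eigenvalues of a Schr\"odinger operator with a complex potential in terms of $M=\epsilon^{-1}\int e^{\epsilon|x|}|V|^{(d+1)/2}dx$. Its largest possible order is $M\ln M$ on the half-line and $M^{2d/(d+1)}(\ln M)^{1-d}$ in odd dimensions $d\geq3$. In even dimensions the latter order is sharp for the eigenvalues outside a disc about the origin, and the total number is $O(M^\gamma)$ for every $\gamma>2-1/d$.
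\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the operator $-\Delta+V$ in $L^2(\R^d)$, $d\geq2$, with complex-valued $V$. The case $d=1$ will always mean the half-line with a Dirichlet boundary condition. We denote by $N$ the number of eigenvalues in $\C\setminus[0,\infty)$, counted with algebraic multiplicities, and we ask how large $N$ can be in terms of the dimensionless quantity
$$
M=M_\epsilon=\frac1\epsilon\int e^{\epsilon|x|}|V(x)|^{(d+1)/2}\,dx\,,\qquad\epsilon>0\,.
$$

Fast decay is essential in this problem. On the half-line, Naimark \cite{Na} proved that $N$ is finite for exponentially decaying potentials, and Pavlov \cite{Pa} found the borderline decay $e^{-c\sqrt x}$. Pavlov's theorem was made quantitative for Jacobi matrices in \cite{BFV}. Bounds of Cwikel--Lieb--Rozenblum type survive in half-planes which avoid the essential spectrum \cite{BP}, but not for the total number $N$.

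After work of Stepin \cite{St}, Frank, Laptev and Safronov \cite{FLS} proved
\begin{equation}\label{eq:fls}
N\leq C_d\,M^2\qquad\text{for odd }d\,.
\end{equation}
Better bounds have since been found for special classes. On the half-line, Korotyaev \cite{Ko} showed that $N\leq C(1+R\|V\|_1)$ if $V$ is supported in $[0,R]$. For $V=V_0+i\1_{[0,R]}$ with a fixed, exponentially decaying $V_0$, Stepanenko \cite{Ste} lowered the bound $O(R^4)$ given by \eqref{eq:fls} to $O(R^3/\ln^2R)$. In odd dimensions $d\geq3$, Cuenin \cite{Cu2} obtained effective bounds on the number of resonances. For $|V|\leq\1_{\{|x|\leq R\}}$ they give $N=O(R^{2d})$ in place of $O(R^{2d+2})$. Lower bounds have come from imaginary step potentials \cite{BS,Cu1,BPS}. To our knowledge, \eqref{eq:fls} has not been improved in the class of all potentials with $M<\infty$, and no bound in terms of $M$ was known in even dimensions.

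Our first three theorems determine the correct order in all the cases covered by \eqref{eq:fls}. For $d\geq2$ we put
$$
\mathcal B_d(M)=\frac{M^{2d/(d+1)}}{(\ln(2+M))^{d-1}}\,.
$$

\begin{theorem}\label{main1}
For $d=1$ and every $\epsilon>0$,
$$
N\leq\frac4\pi\,M\big(1+\ln(1+M)\big)\,.
$$
\end{theorem}

\begin{theorem}\label{main2}
For odd $d\geq3$ and every $\epsilon>0$,
$$
N\leq C_d\,\mathcal B_d(M)\,.
$$
\end{theorem}

\begin{theorem}\label{main3}
Let $d\geq1$ and $\epsilon>0$. For every sufficiently large $m$ there is a bounded potential with $M\leq m$ whose number of eigenvalues is at least $c_1m\ln m$ if $d=1$, and at least $c_d\,\mathcal B_d(m)$ if $d\geq2$. Here $c_d>0$ depends only on $d$, and the eigenvalues in question satisfy $|\lambda|\geq\epsilon^2$.
\end{theorem}

In even dimensions the resolvent has a logarithmic branch point at the origin, and the eigenvalues near it need a separate argument.

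\begin{theorem}\label{main4}
Let $d\geq2$ be even and $\epsilon>0$.
\begin{enumerate}
\item At most $C_d(1+\mathcal B_d(M))$ eigenvalues satisfy $|\lambda|\geq\epsilon^2$.
\item $N\leq C_{d,\gamma}(1+M)^\gamma$ for every $\gamma>2-1/d$.
\item $N\leq C_d(1+\mathcal B_d(G))$, where $G=\epsilon^{-1}\int e^{\epsilon^2|x|^2}|V|^{(d+1)/2}dx$.
\end{enumerate}
\end{theorem}

Taking $\epsilon=1/R$, we get $O(R^2\ln R)$ in Stepanenko's setting, and $O(R^{2d}/\ln^{d-1}R)$ in Cuenin's, now for every $d\geq2$. For $d\geq4$ there are no eigenvalues if $\|V\|_{d/2}$ is small \cite{Fr}, so (2) extends \eqref{eq:fls} to these dimensions. Part (1) is sharp by Theorem \ref{main3}. We do not know whether (2) is sharp: for the total number of eigenvalues in even dimensions, a gap remains between the exponents $2-2/(d+1)$ and $2-1/d$.

As in \cite{FLS}, we apply a trace formula to a determinant continued into the lower half-plane. We use the determinant that is customary in resonance counting \cite{Zw,DZ,Cu2}. With it, estimates on singular values already give the power $2d/(d+1)$. The logarithm comes from our main technical result, Proposition \ref{key}, which bounds the \emph{eigenvalues} of the Birman--Schwinger operator. At high energy this operator is close to a direct sum of Volterra operators along straight lines. An exponential weight on each line reduces their norms, and the sum over the lines is controlled by the X-ray inequality of Drury and Christ. Near the branch point we use Voorhoeve's complex form of Rolle's theorem \cite{Vo}.

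By scaling we take $\epsilon=1$ unless stated otherwise. We write $p=(d+1)/2$ and $n=d+1$, and $\|\cdot\|_s$ denotes the $L^s$ norm of a function or the $\mathfrak S_s$ norm of an operator.

\section{Zeroes of analytic functions}

The first result is the trace formula of \cite[Section 2]{FLS}, in the form of an inequality.

\begin{proposition}\label{zeroes}
Let $a$ be analytic in the upper half-plane and continuous up to the boundary, with $a(w)=1+O(|w|^{-\nu})$ at infinity for some $\nu>1$. Then its zeroes satisfy
$$
2\pi\sum_j\im w_j\leq\int_\R\ln|a(x)|\,dx\,.
$$
\end{proposition}

\begin{proof}
Since $a$ is bounded, the Poisson--Jensen inequality gives
$$
\ln|a(iy)|+\sum_j\ln\left|\frac{iy-\overline{w_j}}{iy-w_j}\right|\leq\frac1\pi\int_\R\frac{y\ln|a(x)|}{x^2+y^2}\,dx\,.
$$
Multiply by $y$ and let $y\to\infty$.
\end{proof}

The second result is needed only in even dimensions. In it, $\|P\|$ is the sum of the moduli of the coefficients of a polynomial $P$.

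\begin{proposition}\label{logzeroes}
Let $0<\vartheta<1$, $C_0\geq1$, $B\geq2$ and
$$
f(t)=\sum_{m\geq0}e^{-mt}P_m(t)\,,\qquad\deg P_m<n_m:=\lceil C_0(1+m)^\vartheta\rceil\,,\qquad\|P_m\|\leq e^B.
$$
Assume that $|f(t_*)|\geq e^{-B}$ for some $t_*$ with $\re t_*\geq2$ and $|t_*|\leq C_0$. Then $f$ has at most $CB^{1+\vartheta}\ln B$ zeroes in $S=\{\re t\geq2,\ |\im t|\leq\pi\}$, where $C$ depends only on $\vartheta$ and $C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} From $|P_m(t)|\leq\|P_m\|(1+|t|)^{n_m}$ we get $|f(t)e^{-C\sqrt t}|\leq Ce^B$ for $\re t\geq1$. Jensen's inequality in this half-plane gives
$$
\sum_j\ln\left|\frac{t_*+\overline{t_j}-2}{t_*-t_j}\right|\leq CB
$$
for the zeroes $t_j$. A zero in $S$ contributes at least $c/\re t_j$. Hence, for any $R$, at most $CBR$ zeroes in $S$ have $\re t\leq R$.

\emph{Step 2.} Let $\ell$ maximize $e^{-m}\|P_m\|$. Then $e^{-B}\leq|f(t_*)|\leq Ce^{-\ell}\|P_\ell\|$, so $\ell\leq CB$ and $\nu:=n_\ell\leq CB^\vartheta$. The operator $(e^t\partial^\nu)^\ell$ annihilates the terms with $m<\ell$, and
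$$
g:=(e^t\partial^\nu)^\ell f=\sum_{i\geq0}e^{-it}Q_i\,,\qquad Q_i=\pm\Big(\frac{(\ell+i)!}{i!}\Big)^\nu\prod_{j=1}^\ell\Big(1-\frac{\partial}{i+j}\Big)^\nu P_{\ell+i}\,.
$$
(Here $i$ is a summation index.) On polynomials of degree less than $n'$, the last product and its inverse have norm at most $(CB^2n')^{n'}$, as one sees by expanding them in powers of $\partial$. Moreover, for $i\geq1$ we have $\|P_{\ell+i}\|\leq e^i\|P_\ell\|$, $\binom{\ell+i}{i}\leq(\ell+1)^i$ and $n_{\ell+i}\leq C\nu i^\vartheta$. It follows that $\|Q_i\|\leq B^{C\nu i}\|Q_0\|$.

If $t$ has distance at least $1/2$ from the zeroes of $Q_0$, then factorization gives $|Q_0(t)|\geq(3+2|t|)^{-\nu}\|Q_0\|$. For such $t$,
\begin{equation}\label{eq:gq}
\left|\frac{g(t)}{Q_0(t)}-1\right|\leq\sum_{i\geq1}e^{-i\re t}\big(B(1+|t|)\big)^{C\nu i}\leq e^{-\re t/2},
\end{equation}
provided that $|t|\leq2\re t$ and $\re t\geq R:=C\nu\ln B$ with a large $C$.

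\emph{Step 3.} Choose a rectangle with sides $\re t=R'$, $\re t=R''$ and $\im t=\pm Y$, where $R+1\leq R'\leq R+10\nu$, $4\leq Y\leq10\nu$ and $R''$ is arbitrarily large. We can arrange that its boundary has distance at least $1$ from the zeroes of $Q_0$, and that it avoids the zeroes of the functions arising in the passage from $f$ to $g$. Let $\var(u)$ be the total variation of $\arg u$ along this boundary. By \eqref{eq:gq} and Cauchy's estimate, $\var(g)\leq\var(Q_0)+C\leq C\nu$.

On a segment, the total variation of $\arg u$ equals the integral over $\theta\in(0,\pi)$ of the number of zeroes of $\im(e^{i\theta}u)$. Rolle's theorem therefore gives $\var(u)\leq\var(u')+4\pi$; this is the inequality of \cite{Vo}. Since $\var(e^t)=4Y$, we obtain
$$
\var(f)\leq\var(g)+4\pi\nu\ell+4Y\ell\leq CB^{1+\vartheta}.
$$
The argument principle now bounds the number of zeroes with $\re t>R'$, and Step~1 bounds the rest.
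\end{proof}

\section{Traces and determinants}

For a compact operator $X$ with eigenvalues $\lambda_j$ and singular values $s_j$, we put
$$
\Lambda(X)=\sum_j\ln(1+|\lambda_j|^n)\,,\qquad\Phi(X)=\sum_j\ln(1+s_j^n)\,.
$$

\begin{lemma}\label{functional}
For $1\leq s\leq n$,
$$
\Lambda(X)\leq\Phi(X)\leq C\|X\|_s^s\,,\qquad\Phi(X+Y)\leq C\big(\Phi(X)+\Phi(Y)\big)\,.
$$
\end{lemma}

\begin{proof}
The first bound is Weyl's inequality \cite[Thm.~1.15]{Si}, and the second follows from $\ln(1+x^n)\leq Cx^s$. For the third, combine $s_{2j-1}(X+Y)\leq s_j(X)+s_j(Y)$ with $\ln(1+(x+y)^n)\leq2^n(\ln(1+x^n)+\ln(1+y^n))$.
\end{proof}

Let $R(k)=(-\Delta-k^2)^{-1}$ for $\im k>0$, let $\sqrt V=V/\sqrt{|V|}$, and let $K(k)=\sqrt V\,R(k)\sqrt{|V|}$. The function $\det_n(1+K(k))$ vanishes precisely when $k^2$ is an eigenvalue, and the order of the zero is the algebraic multiplicity \cite[Lemma 3.2]{FLS}. For $d\geq2$ we work with
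$$
a(k)=\det\big(1-(-K(k))^n\big)=\prod_{\zeta^n=1}\det{}_n(1+\zeta K(k))\,,
$$
whose zeroes include those of $\det_n(1+K(k))$. It satisfies
\begin{equation}\label{eq:det}
\ln|a(k)|\leq\Lambda(K(k))\,,\qquad|a(k)-1|\leq\exp\big(\|K(k)\|_n^n\big)-1\,.
\end{equation}
We shall often use the Kato--Seiler--Simon inequality $\|f\,m(D)\|_{2s}\leq\|f\|_{2s}\|m\|_{2s}$, where $s\geq1$ and $D=-i\nabla$ \cite[Thm.~4.1]{Si}. It implies
\begin{equation}\label{eq:kss}
\|f\,m(D)\,g\|_s\leq\|f\|_{2s}\|m\|_s\|g\|_{2s}\,,\qquad s\geq1\,.
\end{equation}

If $V$ is replaced by $V\1_{\{|x|\leq j,\,|V|\leq j\}}$, the determinants converge locally uniformly in the upper half-plane as $j\to\infty$. By Hurwitz's theorem it suffices to prove the upper bounds for bounded $V$ with compact support. We make this assumption until Section \ref{sec:ex}.

\section{Resolvent bounds}

Let $d\geq2$ and $A=M^{1/p}$. By H\"older's inequality,
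\begin{equation}\label{eq:l1}
\int e^{|x|/(2p)}|V|\,dx\leq CA\,.
\end{equation}
We have
\begin{equation}\label{eq:spec}
R(k)=\int_0^\infty\frac{E(\lambda)}{\lambda^2-k^2}\,d\lambda\,,\qquad E(\lambda)(x,y)=\frac{\lambda^{d-1}}{(2\pi)^d}\int_{\Sph}e^{i\lambda\omega\cdot(x-y)}d\omega\,.
\end{equation}
Throughout, $f$ and $g$ are bounded functions with compact support. The operator $fE(\lambda)g$ is an integral of rank one operators, and so
\begin{equation}\label{eq:e1}
\|fE(\lambda)g\|_1\leq C|\lambda|^{d-1}\sup_{\omega}\|e^{i\lambda\omega\cdot x}f\|_2\|e^{-i\lambda\omega\cdot x}g\|_2\,,\qquad\lambda\in\C\,.
\end{equation}
The family $fR(k)g$ continues analytically to $\C$ if $d$ is odd, and to $\C\setminus(-i[0,\infty))$ if $d$ is even; see \cite[Section 3.1]{DZ}. In the fourth quadrant the continuation is given by Stone's formula
\begin{equation}\label{eq:stone}
R(k)=R(-k)+\pi ik^{-1}E(k)\,.
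\end{equation}
The kernel of $R(-\bar k)$ is the complex conjugate of that of $R(k)$. Hence all bounds for $\re k\geq0$ carry over to $\re k\leq0$, and we state them only in the first case.

Let $0<\eta\leq1/(200p)$. This parameter will be fixed in Section \ref{sec:key}, and constants may depend on it.

\begin{lemma}\label{split}
Let $k=\kappa-i\eta$ with $\kappa\geq0$, and let $s>d/2$. Then $fR(k)g=X_1+X_2$ with
\begin{align*}
\|X_1\|_s&\leq C(1+\kappa)^{(d-1)/s-1}\|f\|_{2s}\|g\|_{2s}\,,\\
\|X_2\|_1&\leq C(1+\kappa)^{d-2}\|e^{\eta|x|}f\|_2\|e^{\eta|x|}g\|_2\,.
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{eq:stone}. The first term is estimated by \eqref{eq:kss}, since $\int|\xi^2-k^2|^{-s}d\xi\leq C(1+\kappa)^{d-1-s}$. The second is estimated by \eqref{eq:e1}.
\end{proof}

\begin{proposition}\label{crude}
For $\im k\geq-\eta$ and $k\neq0$,
\begin{equation}\label{eq:high}
\|K(k)\|_n^n\leq CA^{d+1}|k|^{-2},
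\end{equation}
and for $\kappa\geq0$,
\begin{equation}\label{eq:low}
\Lambda(K(\kappa-i\eta))\leq C\big(A^p(1+\kappa)^{d-1-p}+A(1+\kappa)^{d-2}\big)\,.
\end{equation}
\end{proposition}

For odd $d$, the bound \eqref{eq:high} is contained in \cite[Prop.~4.2]{FLS}. The following proof covers all $d\geq2$.

\begin{proof}
The second bound follows from Lemmas \ref{functional} and \ref{split} and from \eqref{eq:l1}. For the first we use the theorem of Frank and Sabin \cite[Thm.~12]{FS}:
$$
\|fR(k)g\|_n\leq C|k|^{-1/p}\|f\|_{2p}\|g\|_{2p}\qquad\text{if}\ \im k\geq0\,.
$$
It implies the same bound for $k^{-1}fE(k)g$ when $k$ is real. Suppose that $f$ and $g$ are supported in $|x|\leq j$ and $|x|\leq l$, respectively. By \eqref{eq:e1}, the function $k^{1/p-1}e^{-i(j+l)k}fE(k)g$ grows at most polynomially in the lower half-plane. By the Phragm\'en--Lindel\"of principle, its $\mathfrak S_n$ norm there is at most $C\|f\|_{2p}\|g\|_{2p}$.

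Now decompose $V$ into the pieces $V_j=V\1_{\{j-1\leq|x|<j\}}$, for which $\|V_j\|_p\leq Ce^{-j/p}A$. For $-\eta\leq\im k<0$, formula \eqref{eq:stone} gives
$$
\|K(k)\|_n\leq C|k|^{-1/p}\sum_{j,l}e^{\eta(j+l)}\|V_j\|_p^{1/2}\|V_l\|_p^{1/2}\leq CA|k|^{-1/p}.\qedhere
$$
\end{proof}

The bounds \eqref{eq:high} and \eqref{eq:low} meet at $\kappa\approx A$. In this region the eigenvalues of $K(k)$ obey a better estimate, which we prove in Section \ref{sec:key}.

\begin{proposition}\label{key}
If $\eta$ is small enough, depending only on $d$, then there are $C,c,\kappa_0>0$ with the following property. For $\kappa\geq\kappa_0$, $A\leq\kappa\ln^3\kappa$ and $r\in\{p,n\}$,
$$
\Lambda(K(\kappa-i\eta))\leq C\kappa^{d-1}\Big((A/\kappa)^r(\ln\kappa)^{1-r}+\kappa^{-c}\Big)\,.
$$
\end{proposition}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $a(k)=\det_2(1+K(k))$, which is entire, and let $\im k\geq-1/2$. By \cite[Prop.~4.1]{FLS}, $\|K(k)\|_2\leq M/|k|$. Hence $a=1+O(|k|^{-2})$ and $\ln|a|\leq M^2/(2|k|^2)$.

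By the Jost--Pais formula \cite[Ch.~5]{Si}, we also have
$$
a(k)=\psi(0)\exp\Big(-\int_0^\infty R(k)(x,x)V(x)\,dx\Big),
$$
where $\psi$ is the solution of $-\psi''+V\psi=k^2\psi$ that equals $e^{ikx}$ for large $x$. The function $e^{-ikx}\psi$ solves a Volterra equation with kernel $(e^{2ik(s-x)}-1)V(s)/(2ik)$, $s>x$, whose modulus is at most $e^s|V(s)|/|k|$. Thus $\ln|\psi(0)|\leq M/|k|$. Since $|R(k)(x,x)|\leq e^x/|k|$, we get $\ln|a|\leq2M/|k|$.

Proposition \ref{zeroes} with $w=k+i/2$ now yields
\begin{align*}
\pi N&\leq\int_{|x|\leq M/4}\frac{2M\,dx}{\sqrt{x^2+1/4}}+\int_{|x|>M/4}\frac{M^2}{2x^2}\,dx\\
&=4M\big(\operatorname{arsinh}(M/2)+1\big)\,,
\end{align*}
and $\operatorname{arsinh}(M/2)\leq\ln(1+M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that, for every $d\geq2$,
\begin{equation}\label{eq:int}
\int_0^\infty\Lambda(K(\kappa-i\eta))\,d\kappa\leq C\,\mathcal B_d(M)\,.
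\end{equation}
For $A$ in a bounded set, \eqref{eq:high} bounds the integral by $CM^2\leq C'\mathcal B_d(M)$. Let $A$ be large, and put $l=\ln A$, so that $\mathcal B_d(M)$ is comparable to $A^dl^{1-d}$. We split the integral at $A/l^2$, $A/l$ and $Al^{d-1}$. On the four intervals we use, in this order, \eqref{eq:low}, Proposition \ref{key} with $r=p$, Proposition \ref{key} with $r=n$, and \eqref{eq:high}. Up to constants, the contributions are
\begin{gather*}
A^p(A/l^2)^{d-p}+A(A/l^2)^{d-1},\qquad A^pl^{1-p}(A/l)^{d-p},\\
A^{d+1}l^{-d}(A/l)^{-1},\qquad A^{d+1}(Al^{d-1})^{-1},
\end{gather*}
together with an error $(Al^{d-1})^{d-c}$. Since $d-p=(d-1)/2$, each of these is $O(A^dl^{1-d})$. This proves \eqref{eq:int}.

For odd $d$ the function $a$ is entire. By \eqref{eq:det} and \eqref{eq:high}, Proposition \ref{zeroes} applies with $w=k+i\eta$. It gives $2\pi\eta N\leq\int_\R\Lambda(K(\kappa-i\eta))\,d\kappa$, and \eqref{eq:int} completes the proof.
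\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Let $k=\kappa-i\eta$ with $\kappa$ large. We put
\begin{gather*}
v=\frac V{2\kappa}\,,\qquad q=\frac{2d+1}4\,,\qquad L=\ln\kappa\,,\qquad T=2dL\,,\\
\mu=\kappa^{1/50},\qquad\nu=\kappa^{1/5},\qquad\sigma=\kappa^{1/3}.
\end{gather*}
Note that $d/2<q<p$ and $\|e^{|x|/p}v\|_p\leq A/\kappa\leq L^3$.

We use the normalized norms $[X]_s=\kappa^{-(d-1)/s}\|X\|_s$, which still obey H\"older's inequality. A quantity is \emph{tame} if it is $O(\kappa^{C\eta})$. An operator is \emph{negligible} if it is the sum of a bounded number of operators $Z_j$ with $[Z_j]_{s_j}=O(\kappa^{-c})$ for some $s_j\in[1,n]$. The exponents $C,c>0$ in these definitions depend on $d$, but not on $\eta$. A tame factor is therefore absorbed by $\kappa^{-c}$ once $\eta$ is small. This will be used finitely many times, and it fixes $\eta$.

We say that $K=K(k)$ \emph{reduces to} $X$ if, for some negligible $Z$, the operators $K$ and $(X\oplus0)+Z$ have the same non-zero eigenvalues, including multiplicities. Clearly $X$ may be changed by a negligible operator. By Lemma \ref{functional}, if $K$ reduces to $X$, then
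\begin{equation}\label{eq:red}
\Lambda(K)\leq C\big(\|X\|_r^r+\kappa^{d-1-c}\big)\,.
\end{equation}

\begin{lemma}\label{swap}
If $K$ reduces to $XY$, and $[X]_{2q}$ and $[Y]_{2q}$ are tame, then $K$ reduces to $YX$.
\end{lemma}

\begin{proof}
By the polar decomposition, $Z_j=X_jY_j$ with $[X_j]_{2s_j}=[Y_j]_{2s_j}=O(\kappa^{-c/2})$. Thus $(XY\oplus0)+Z$ is the product of the row $(X,X_1,\dots)$ and the column $(Y,Y_1,\dots)$. The product in the opposite order has the same non-zero eigenvalues. One of its entries is $YX$, and the others are negligible by H\"older's inequality.
\end{proof}

The next lemma replaces the continued resolvent by a Fourier multiplier.

\begin{lemma}\label{mult}
If $f$ and $g$ are supported in $|x|\leq L$, then
$$
\|fR(k)g-f\,m_k(D)\,g\|_1\leq Ce^{\eta T}\kappa^{-2}\|f\|_2\|g\|_2\,,\qquad m_k(\xi)=\frac{1-e^{-iT(|\xi|-k)}}{|\xi|^2-k^2}\,.
$$
\end{lemma}

\begin{proof}
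Let $k$ be in the open first quadrant for the moment. By \eqref{eq:spec},
$$
R(k)-m_k(D)=\int_0^\infty\frac{e^{-iT(\lambda-k)}}{\lambda^2-k^2}\,E(\lambda)\,d\lambda\,.
$$
Test this against smooth functions supported in $|x|<L+1/4$. As $T\geq2L+1$, the Paley--Wiener estimates allow us to rotate the contour to $\lambda=-is$, $s>0$. The resulting identity extends analytically to $\re k>0$. It remains to use $|s^2+k^2|\geq\kappa^2$ and $\|fE(-is)g\|_1\leq Cs^{d-1}e^{2Ls}\|f\|_2\|g\|_2$, which follows from \eqref{eq:e1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: Truncation.} Let $u=v\1_{\{|x|\leq L,\ |v|\leq\mu\}}$. Then
$$
\|v-u\|_q+\|e^{2\eta|x|}(v-u)\|_1=O(\kappa^{-c})\,.
$$
On $|x|>L$ this follows from H\"older's inequality, and on $|v|>\mu$ from $|v|^s\leq\mu^{s-p}|v|^p$ with $s=1,q$. The same norms of $v$ and of $u$ are tame. By Lemma \ref{split}, $K-2\kappa\sqrt uR(k)\sqrt{|u|}$ is negligible. By Lemma \ref{mult}, $K$ therefore reduces to $\sqrt u\,m(D)\sqrt{|u|}$, where
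$$
m(\xi)=\frac{2\kappa}{|\xi|+k}\,b(|\xi|-\kappa)\,,\qquad b(\tau)=i\int_0^Te^{\eta t-i\tau t}\,dt\,.
$$
The quantities $\sup(1+|\tau|)|b(\tau)|$ and $\sup|b'|$ are tame.

\emph{Step 2: Boxes.} Divide the sphere $|\xi|=\kappa$ into $2d$ faces, according to the index and the sign of the coordinate of largest modulus. We describe the construction on the face where this coordinate is $\xi_d>0$, writing $\xi=(\xi',\xi_d)$. The other faces are treated in the same way.

Tile $\R^{d-1}$ by cubes $\theta$ of side $\sigma$. Keep those cubes for which the cap $\hat\theta$ above $\theta$ lies in the face, at distance at least $C_1\sigma$ from its boundary; here $C_1$ is a large constant. There are $O((\kappa/\sigma)^{d-1})$ of them. Put
$$
I(\omega)=\int_{\omega^\perp}\Big(\int_\R|v(z+t\omega)|\,dt\Big)^rdz\,,
$$
and choose a unit vector $\omega_\theta$ with $\kappa\omega_\theta\in\hat\theta$ such that $I(\omega_\theta)$ does not exceed the average of $I$ over the directions in $\hat\theta$. Then
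\begin{equation}\label{eq:avg}
\sigma^{d-1}\sum_\theta I(\omega_\theta)\leq C\kappa^{d-1}\int_{\Sph}I(\omega)\,d\omega\leq C\kappa^{d-1}(A/\kappa)^r.
\end{equation}
For $r=p$ the last step follows from $(\int|v|\,dt)^p\leq C\int e^{|x|}|v|^pdt$. For $r=n$ it is the X-ray inequality $\int I\,d\omega\leq C\|v\|_{(d+1)/2}^{d+1}$; see \cite{Dr} and, for this endpoint form, \cite{Ch}.

Define the boxes
$$
Q_\theta=\{\xi:\ \xi'\in\theta,\ |\xi\cdot\omega_\theta-\kappa|\leq\mu\}\,.
$$
On $Q_\theta$ we have $|\xi-\kappa\omega_\theta|\leq C\sigma$, and hence $0\leq|\xi|-\xi\cdot\omega_\theta\leq C\sigma^2/\kappa$. The boxes are disjoint, and boxes from different faces are at least $\sigma$ apart. They cover the shell $||\xi|-\kappa|\leq\mu/2$ up to a set of measure $O(\kappa^{d-2}\sigma\mu)$. Let
$$
\tilde m(\xi)=\sum_\theta\1_{Q_\theta}(\xi)\,b(\xi\cdot\omega_\theta-\kappa)\,.
$$
We consider separately the complement of the shell, its uncovered part and its covered part. This bounds $\kappa^{1-d}\|m-\tilde m\|_q^q$ by a tame multiple of
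$$
\mu^{1-q}+\mu\sigma/\kappa+\mu(\sigma^2/\kappa)^q=O(\kappa^{-c})\,.
$$
By \eqref{eq:kss}, we may replace $m$ by $\tilde m$. Write $\tilde m=m_1m_2$ with $m_1=|\tilde m|^{1/2}$. Since $\kappa^{1-d}\|\tilde m\|_q^q$ is tame, Lemma \ref{swap} shows that $K$ reduces to $m_2(D)\,u\,m_1(D)$.

\emph{Step 3: Diagonalization.} Let $P_\theta=\1_{Q_\theta}(D)$ and $P=\sum_\theta P_\theta$. For a given $\theta$ we use the coordinates $x=(z,0)+t\omega_\theta$. Their Jacobian is a constant between $d^{-1/2}$ and $1$, and the dual coordinates are $\xi'$ and $\xi\cdot\omega_\theta$. The functions
$$
e_y(z)=(2\pi\sigma)^{-(d-1)/2}\int_\theta e^{i\xi'\cdot(z-y)}d\xi',\qquad y\in\frac{2\pi}\sigma\Z^{d-1},
$$
are orthonormal, and
\begin{equation}\label{eq:sum}
\sum_y|e_y(z)|^2=(\sigma/2\pi)^{d-1}.
\end{equation}
The range of $P_\theta$ is the orthogonal sum over $y$ of the spaces $\{e_y(z)e^{i\kappa t}h(t):\ h=\chi(D_t)h\}$, where $\chi=\1_{[-\mu,\mu]}$. The diagonal block of $PuP$ with index $(\theta,y)$ is $\chi(D_t)U_{\theta,y}\chi(D_t)$, where
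$$
U_{\theta,y}(t)=\int|e_y(z)|^2\,u\big((z,0)+t\omega_\theta\big)\,dz\,.
$$
This function is supported in $|t|\leq\sqrt dL$. We claim that the off-diagonal part $Z$ of $PuP$ satisfies
\begin{equation}\label{eq:offdiag}
\|Z\|_2^2\leq C\kappa^{d-1}\mu\big((\mu/\nu)^{1/2}+\nu/\sigma\big)\|u\|_2^2\,.
\end{equation}
Taking the block diagonal part is an orthogonal projection in $\mathfrak S_2$. It therefore suffices to find \emph{some} block diagonal operator this close to $PuP$. In Fourier space, $PuP$ has the kernel $\hat u(\xi-\tilde\xi)$, up to a constant. We modify this kernel three times.

First we remove the part where $\zeta=\xi-\tilde\xi$ satisfies $|\zeta|>\nu$. If both $\xi$ and $\xi-\zeta$ lie in boxes, then $|2\xi\cdot\zeta-|\zeta|^2|\leq C\kappa\mu$. For fixed $|\xi|$, this confines $\xi/|\xi|$ to a slab of width $C\mu/|\zeta|$, which meets $\Sph$ in a set of measure at most $C(\mu/|\zeta|)^{1/2}$. By Plancherel's theorem, we get the first term in \eqref{eq:offdiag}.

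Next we remove the part where $\xi$ and $\tilde\xi$ lie in different boxes. Finally, in each box we replace the remaining kernel by its periodization in $\xi'-\tilde\xi'$ with period $\sigma$, as in the comparison of Toeplitz and circulant matrices. The translates involved have disjoint supports. Both changes concern only points $\xi\in Q_\theta$ for which $\xi'$ is within distance $\nu$ of $\partial\theta$. These points have total measure $O(\kappa^{d-1}\mu\nu/\sigma)$, which gives the second term in \eqref{eq:offdiag}. The periodized kernel is a convolution on the torus $\R^{d-1}/\sigma\Z^{d-1}$, so it is diagonal in $y$. This proves \eqref{eq:offdiag}.

Since $\|u\|_2^2\leq C\mu^2L^d$, the operator $Z$ is negligible. The norms $\|m_j\|_\infty$ are tame, and on each block $m_j(D)$ acts as $b_j(D_t)$, where $b_1=|b\chi|^{1/2}$ and $b_1b_2=b\chi$. Hence $K$ reduces to
$$
\bigoplus_{\theta,y}b_2(D_t)\,U_{\theta,y}\,b_1(D_t)\,.
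$$

\emph{Step 4: Weights on the lines.} For each non-zero $U=U_{\theta,y}$, put
$$
\alpha=\alpha_{\theta,y}=\|U\|_1\,,\qquad\psi(t)=\frac1\alpha\int_{-\infty}^t|U(s)|\,ds\,,\qquad\phi(t)=\eta t+\eta L\,\psi(t)\,.
$$
Then $e^{|\phi|}$ is tame on the support of $U$. By Jensen's inequality, \eqref{eq:sum} and \eqref{eq:avg},
\begin{equation}\label{eq:usums}
\sum_{\theta,y}\|U_{\theta,y}\|_q^q\leq C\kappa^{d-1}\|u\|_q^q\,,\qquad\sum_{\theta,y}\alpha_{\theta,y}^r\leq C\kappa^{d-1}(A/\kappa)^r.
\end{equation}
By the first of these bounds, Lemma \ref{swap} applies to $X=\bigoplus b_2(D_t)\sqrt Ue^\phi$ and $Y=\bigoplus e^{-\phi}\sqrt{|U|}\,b_1(D_t)$. Afterwards we may replace $b\chi$ by $b$, using \eqref{eq:kss} and the fact that $\|b(1-\chi)\|_q^q$ is a tame multiple of $\mu^{1-q}$. Thus $K$ reduces to
$$
\bigoplus_{\theta,y}\mathcal V_{\theta,y}\,,\qquad\mathcal V_{\theta,y}=e^{-\phi}\sqrt{|U|}\,b(D_t)\sqrt U\,e^\phi.
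$$
The kernel of $b(D_t)$ is $ie^{\eta(t-s)}\1_{\{0<t-s<T\}}$. Since $T>2\sqrt dL$, the kernel of $\mathcal V_{\theta,y}$ is
$$
i\sqrt{|U(t)|}\;e^{-\eta L(\psi(t)-\psi(s))}\1_{\{t>s\}}\sqrt{U(s)}\,.
$$
The map $h\mapsto(|U|/\alpha)^{1/2}\,h\circ\psi$ is an isometry from $L^2(0,1)$ into $L^2(\R)$. It shows that $\mathcal V_{\theta,y}$ has the same non-zero singular values as $\alpha\1_{(0,1)}(\eta L+iD)^{-1}\1_{(0,1)}$. By \eqref{eq:kss},
$$
\|\mathcal V_{\theta,y}\|_r^r\leq\alpha^r\int_\R\frac{d\tau}{|\eta L+i\tau|^r}\leq C\alpha^rL^{1-r}.
$$
The proposition follows from \eqref{eq:usums} and \eqref{eq:red}.
\end{proof}

\section{Proof of Theorem \ref{main4}}

Let $d$ be even. We put $\rho=1/(8p)$, $r_0=\rho/2$ and
$$
B_0=2+\int|V|^pdx+\ln^{d+1}(2+M)\,.
$$

\begin{lemma}\label{branch}
There is a function $F(z,t)$, analytic for $|z|\leq1$ and $t\in\C$, such that
$$
a(ir_0e^{-t/2})=F(e^{-t},t)\qquad\text{for}\ \re t\geq0\,,\ |\im t|<2\pi\,.
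$$
For $|t|\leq\tau$ it satisfies $\ln|F|\leq C_\tau B_0$. The coefficient of $z^m$ in $F$ is a polynomial in $t$ of degree at most $C(1+m)^{1-1/d}$.
\end{lemma}

\begin{proof}
Since $d$ is even, $\mathcal F(\lambda^2)=(2\lambda)^{-1}\sqrt VE(\lambda)\sqrt{|V|}$ is an entire function of $\lambda^2$. Let $k^2=-r_0^2z$ and $z=e^{-t}$. Splitting the integral \eqref{eq:spec} at $\lambda=\rho$, we find
\begin{equation}\label{eq:klog}
K(k)=K_>(z)+K_0(z)+t\mathcal F(k^2)\,.
\end{equation}
Here $K_>$ is the contribution of $\lambda>\rho$, and
$$
K_0=\int_0^{\rho^2}\frac{\mathcal F(s)-\mathcal F(k^2)}{s-k^2}\,ds+\mathcal F(k^2)\log\frac{\rho^2-k^2}{r_0^2}\,.
$$
Both are analytic for $|z|\leq1$, and $\|K_>\|_p^p\leq C\int|V|^p$ by \eqref{eq:kss}. We let $F=\det(1-(-X)^n)$, where $X$ is the right side of \eqref{eq:klog}, with $z$ and $t$ now independent.

Let $|\lambda|\leq\rho$, and replace $e^{i\lambda\omega\cdot x}$ in \eqref{eq:spec} by its Taylor polynomial of degree less than $j$. The error is at most $(|\lambda|/2\rho)^je^{2\rho|x|}$. By \eqref{eq:l1}, this changes $\mathcal F(\lambda^2)$ by at most $CA(|\lambda|/2\rho)^j$ in trace norm. The new operator has two properties:
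\begin{itemize}
\item[(i)] Its range lies in the space of products of $\sqrt V$ with polynomials of degree less than $j$. This space is independent of $\lambda$ and has dimension at most $Cj^d$.
\item[(ii)] Its rank is at most $Cj^{d-1}$, because it factors through the polynomials of degree less than $j$ on $\Sph$.
\end{itemize}

If $\Pi_j$ projects onto the orthogonal complement of the space in (i), then $\|\Pi_j\mathcal F(s)\|\leq CA2^{-j}$ for $|s|\leq\rho^2$. By the maximum principle, the same holds for the difference quotient in $K_0$. Hence $s_l(K_0+t\mathcal F)\leq C_\tau Ae^{-cl^{1/d}}$ and $\Phi(K_0+t\mathcal F)\leq C_\tau\ln^{d+1}(2+A)$. Lemma \ref{functional} gives the bound on $F$.

Now fix $V$ and $j$, and let $z\to0$ with $|t|=|z|^{-j}$. By (ii) with $2j$ in place of $j$, the operator $t\mathcal F(k^2)$ is the sum of an operator of bounded trace norm and one of rank at most $Cj^{d-1}$ and norm $O(|t|)$. Therefore $\ln|F|\leq Cj^d\ln(1/|z|)+O(1)$, where $C$ depends only on $d$. By Cauchy's estimate, the coefficient of $z^mt^l$ vanishes if $jl>m+Cj^d$. We choose $j=\lceil(1+m)^{1/d}\rceil$.
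\end{proof}

\begin{lemma}\label{small}
For every $\gamma>2-1/d$, the function $a$ has at most $C_\gamma B_0^\gamma$ zeroes with $\im k>0$ and $|k|\leq r_0/e$.
\end{lemma}

\begin{proof}
Let $1<\beta<2$, $k_0=ir_0/6$ and $M_0=\int|V|^p$. The function $w=i(-i(k-k_0))^\beta$ maps the sector $|\arg(-i(k-k_0))|<\pi/(2\beta)$ onto the upper half-plane. In this sector, \eqref{eq:kss} gives $\|K(k)\|_p^p\leq C_\beta M_0/|k|$. Since $n=2p$, we get $a=1+O(|w|^{-2/\beta})$ and
$$
\ln|a|\leq C_\beta\min\big\{M_0|w|^{-1/\beta},\,M_0^2|w|^{-2/\beta}\big\}\,.
$$
The positive part of $\ln|a|$ thus has integral at most $C_\beta M_0^\beta$ over $w\in\R$. By Proposition \ref{zeroes}, so does the negative part. Hence $\ln|a(k_*)|\geq-C_\beta M_0^\beta$ for some $k_*$ in the upper half-plane with $r_0/6\leq|k_*|\leq r_0/3$.

By Lemma \ref{branch}, Proposition \ref{logzeroes} now applies to $F(e^{-t},t)$ with $\vartheta=1-1/d$ and $B=C_\beta B_0^\beta$. It remains to choose $\beta$ close to $1$.
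\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The function $w=k+i\eta+4\eta^2/(k+i\eta)$ maps the domain $\{\im k>-\eta,\ |k+i\eta|>2\eta\}$ onto the upper half-plane, and $a$ is analytic on the closure of this domain. On its boundary we have $|dw|\leq2|dk|$. On the circular part, $\ln|a|\leq CB_0\leq C(1+M)$ by Lemma \ref{branch}, and the straight parts are controlled by \eqref{eq:int}. If $\im k>0$ and $|k|>4\eta$, then $\im w\geq3\eta/4$. By Proposition \ref{zeroes}, there are at most $C(1+\mathcal B_d(M))$ zeroes of this kind. This proves (1). Since $4\eta\leq r_0/e$, Lemma \ref{small} counts the remaining zeroes, and (2) follows.

For (3), note that $M\leq e^{1/4}G$. By (1) and (2) we may assume that $G\geq1$, and it suffices to count the eigenvalues with $|\lambda|\leq1$. We apply Lemma \ref{small}, rescaled to $\epsilon=R:=(e/r_0)G^{1/(2d+3)}$. Since $M_R\leq e^{R^2/4}G$, the corresponding value of $B_0$ is at most
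$$
C\big(G/R+R^{2d+2}\big)\leq CG^{(2d+2)/(2d+3)}.
$$
The claim follows because $\big(2-\frac1d\big)\frac{2d+2}{2d+3}<\frac{2d}{d+1}$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:ex}

As in \cite{BS,Cu1,BPS}, a large imaginary potential amplifies the waves. In our examples the amplified waves are sent back by a separate, distant reflector. The eigenvalues will be found with the following consequence of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{miranda}
Let $\Theta$ be continuous on a closed rectangle. Assume that $\re\Theta>0$ on the lower side, $\re\Theta<0$ on the upper side, $\im\Theta\leq a_1$ on the left side and $\im\Theta\geq a_2$ on the right side. Then $e^\Theta=1$ at no fewer than $(a_2-a_1)/(2\pi)-1$ points, none of which lies on the lower side.
\end{lemma}

Indeed, $\Theta$ takes every value $2\pi ij$ with $a_1<2\pi j<a_2$.

\subsection*{The case $d\geq2$}
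For large $\kappa$ put $s=1/(d+1)$, $L=\frac14\ln\kappa$, $g=(1-s/2)\kappa\ln\kappa$ and
$$
V(x)=ig\,\1_{\{1<|x|<2\}}+\kappa^{1+s}\,\1_{\{L<|x|<L+1/\kappa\}}\,.
$$
With $\epsilon=1$ we have $M\leq C(g^p+e^LL^{d-1}\kappa^{p-1/2})\leq C(\kappa\ln\kappa)^p$. It therefore suffices to find $c\kappa^d\ln\kappa$ eigenvalues.

For angular momentum $\ell$ and $\nu=\ell+(d-2)/2$, the radial equation is
$$
-u''+\big((\nu^2-\tfrac14)r^{-2}+V\big)u=k^2u\,.
$$
Let $\delta>0$ be a small constant. The spherical harmonics with $\delta\kappa/2\leq\nu\leq\delta\kappa$ span a space of dimension at least $c\kappa^{d-1}$. For each such $\nu$, we shall find $c\kappa\ln\kappa$ eigenvalues $k^2$ with $k$ in the rectangle
$$
\kappa\leq\re k\leq(1+\delta)\kappa\,,\qquad0\leq\im k\leq2s\,.
$$

On a layer where $V$ is constant, let $k_V=\sqrt{k^2-V}$. The equation is solved there by $h_\pm=\sqrt r\,H_\nu^{(1,2)}(k_Vr)$. Debye's asymptotics \cite[Ch.~10]{Ol} give, uniformly in $r\geq1$,
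$$
h_\pm=\sqrt{\frac2{\pi q_V}}\;e^{\pm i\xi_V}\big(1+O(\kappa^{-1})\big)\,,\qquad\frac{h_\pm'}{h_\pm}=\pm iq_V+O(1)\,,
$$
where $q_V=\sqrt{k_V^2-\nu^2/r^2}$ and $\xi_V=rq_V-\nu\arccos(\nu/(k_Vr))-\pi/4$. We omit the index when $V=0$. Note that $\partial_r\xi_V=q_V$ and $\partial_k\xi=rq/k$.

In each layer we write a solution as $u=u_++u_-$, where $u_\pm$ is a multiple of $h_\pm$. At an interface where $q_V$ jumps to $\tilde q$, the continuity of $u$ and $u'$ gives
\begin{equation}\label{eq:jump}
\tilde u_\pm=(1-\beta)u_\pm+\beta u_\mp+O\big(\kappa^{-1}(|u_+|+|u_-|)\big)\,,\qquad\beta=\frac{\tilde q-q_V}{2\tilde q}\,.
\end{equation}

The solution that is regular at the origin equals $h_++h_-$ for $r<1$. At $r=1$ its ratio $u_+/u_-=e^{2i\xi(1)}(1+o(1))$ has modulus comparable to $1$. On $(1,2)$ we have $2iq_V=2iq+g/q+o(1)$. For small $\delta$, the number $J=\int_1^2(g/q)\,dr$ satisfies
$$
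(1-2s/3)\ln\kappa\leq\re J\leq(1-s/3)\ln\kappa\,,\qquad\im J=o(1)\,.
$$
At $r=1$ and $r=2$ we have $\beta=O(\kappa^{-1}\ln\kappa)$. By \eqref{eq:jump} and the bounds on $J$, these two interfaces change $u_+/u_-$ only by a factor $1+o(1)$. Just to the left of $r=L$ we thus have
$$
u_+/u_-=e^{2i\xi(L)+J}(1+o(1))\,.
$$

The outgoing solution equals $h_+$ for $r>L+1/\kappa$. We follow it inwards through the thin shell. At the two interfaces, $\beta=\mp\kappa^{1+s}(4q^2)^{-1}(1+o(1))$, which is much larger than $\kappa^{-1}$. Just to the left of $r=L$ we obtain
$$
u_-/u_+=\frac{\kappa^{1+s}}{4q^2}\big(1-e^{2iq/\kappa}+o(1)\big)\,.
$$
For small $\delta$, this is $\kappa^{s-1}$ times a number close to $(1-e^{2i})/4\neq0$.

If $\im k>0$, then $k^2$ is an eigenvalue when the product of the two ratios equals $1$. This condition has the form $e^{\Theta(k)}=1$, with a continuous function
$$
\Theta(k)=2i\xi(L)+J-(1-s)\ln\kappa+O(1)\,.
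$$
Since $\xi(L)$ is real for real $k$ and $\partial_k\xi(L)=L+O(1/L)$, we have
$$
\re\Theta=-2L\im k+\re J-(1-s)\ln\kappa+O(1)\,.
$$
This is positive on the lower side of the rectangle and negative on the upper side. From the left side to the right side, $\im\Theta$ increases by at least $\delta\kappa L$. Lemma \ref{miranda} gives the required $c\kappa\ln\kappa$ eigenvalues.

\subsection*{The case $d=1$}
Here we need a reflector whose effective distance depends on the frequency. For large $g$ let
$$
V(x)=ige^{-x}+W(x)\,,\qquad W(x)=x^{-ig}e^{-x}.
$$
With $\epsilon=1/2$ we have $M\leq4(g+1)$. We shall find $cg\ln g$ eigenvalues $k^2$ with
$$
k=\kappa+iy\,,\qquad g^{3/4}\leq\kappa\leq g^{7/8},\qquad0\leq y\leq1\,.
$$
Put $\lambda=g/(2\kappa)$, so that $g^{1/8}\leq2\lambda\leq g^{1/4}$.

Without $W$, the equation has the solutions $e^{\pm ikx}u_\pm(x)$, where
$$
u_\pm(x)=F_{1\mp2ik}(ige^{-x})\,,\qquad F_b(z)=\sum_{j\geq0}\frac{z^j}{j!\,b(b+1)\cdots(b+j-1)}\,.
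$$
Their Wronskian is $-2ik$. From $F_b'=F_{b+1}/b$ and $F_b=F_{b+1}+zF_{b+1}'/b$, we see that $\omega_b=F_b'/F_b$ satisfies $\omega_b=1/(b+z\omega_{b+1})$. Let $|\im b|=2\kappa$ and $|z|\leq g\leq\kappa^2$. Downward induction on $j$ shows that $F_{b+j}\neq0$ and $|\omega_{b+j}|\leq1/\kappa$ for all $j\geq0$. Hence $\omega_b=1/b+O(|z|\kappa^{-3})$ and $\log F_b=z/b+O(|z|^2\kappa^{-3})$. For $\re x\geq0$ we conclude that
\begin{equation}\label{eq:upm}
u_\pm(x)=\exp\big(O(\lambda e^{-\re x})\big)\,,\qquad u_\pm(0)=e^{\mp\lambda+o(1)}.
\end{equation}

The Jost solution for $V$ is $e^{ikx}h(x)$, where
\begin{equation}\label{eq:volt}
h(x)=u_+(x)+\frac1{2ik}\int_x^\infty\Big(e^{2ik(s-x)}u_-(x)u_+(s)-u_+(x)u_-(s)\Big)W(s)h(s)\,ds\,.
\end{equation}
The potential is bounded and analytic in $\re x>0$. We may therefore solve \eqref{eq:volt} along the polygonal path from $0$ through $x_0(1-i\tan\frac12)$ and $x_0$ to $+\infty$, where $x_0=4\lambda/5$. If $x$ precedes $s$ on this path, then $|e^{2ik(s-x)}|\leq e^{2\kappa|\im s|}$. Moreover, $|W(s)|=e^{g\arg s-\re s}$, and $\frac45\tan\phi\leq\frac9{10}\phi$ for $0\leq\phi\leq\frac12$. It follows that
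$$
|W(s)|\,e^{2\kappa|\im s|}\leq\begin{cases}e^{-g/20}&\text{on the first segment,}\\e^{-\re s}&\text{on the rest of the path.}\end{cases}
$$
We iterate \eqref{eq:volt} in the supremum norm with weight $1+|u_+|+|u_-|$ and use \eqref{eq:upm}. This gives $|h|\leq e^{C\lambda}$ on the first segment, and $h=1+O(\lambda e^{-x_0})$ on the rest of the path. Therefore
$$
h(0)=u_+(0)(1+o(1))+\frac{u_-(0)}{2ik}\Big(\int_0^\infty e^{2iks}W(s)\,ds+O\big(\lambda^2e^{-(2+2y)x_0}\big)\Big)\,.
$$
The integral equals $\Gamma(1-ig)(1-2ik)^{ig-1}$, and its modulus is $\exp(-(1+2y)\lambda+O(\ln g))$. It dominates the error term, because $(2+2y)x_0\geq(1+2y)\lambda+\lambda/5$.

Thus $h(0)=0$ if and only if $e^{\Theta(k)}=1$, with a continuous function
$$
\Theta(k)=2\lambda+\log\Gamma(1-ig)+ig\log(1-2ik)+O(\ln g)\,.
$$
We have
$$
\re\Theta=(1-2y)\lambda+O(\ln g)\,,\qquad\im\Theta=g\ln\kappa+c(g)+O(\ln g)\,,
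$$
where $c(g)$ does not depend on $k$. By Lemma \ref{miranda}, there are at least $(1+o(1))(16\pi)^{-1}g\ln g$ eigenvalues. This completes the proof of Theorem \ref{main3}.\qed

\end{document}
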